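\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Fo}{F_{\bullet}}
\newcommand{\Eo}{E_{\bullet}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{cInd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
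\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\title{Base change for quasi-split unitary groups:\\
cuspidal types in every residual characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a quasi-split unitary group over a $p$-adic field. For every representation of $G$ whose base change is supercuspidal, we construct an inducing type from the Bushnell--Kutzko type of the base change. There is no condition on $p$, on the quadratic extension, or on the degree and ramification of the field datum. In particular, wildly ramified unitary groups over dyadic fields are included. In the tame strongly ramified case, treated by Blondel and Tam for odd $p$, the construction is governed by a character given by a closed formula, which also holds for $p=2$. The proof computes the intertwining operator for the Siegel parabolic subgroup of $\mathrm U(n,n)$ on certain finite-dimensional spaces, and uses these spaces to write the local descent as a sum of compactly induced representations.
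\end{abstract}

\tableofcontents

\section{Introduction}

A representation of a $p$-adic unitary group and its base change to a general linear group have the same Langlands parameter \cite{Moeglin,Mok,KMSW}. Supercuspidal representations, on the other hand, are constructed by compact induction from types. An explicit form of the local Langlands correspondence for unitary groups should therefore relate the types on the two sides of base change.

For odd $p$, the types of unitary groups were constructed by Stevens \cite{Stevens}, and base change can be studied through Hecke algebras of covers, as is done for symplectic groups in \cite{BHS}. This was carried out for very cuspidal representations of unramified groups in \cite{Tam18}, and for epipelagic representations in \cite{Tam26}; see also \cite{Oi} for toral representations of tame groups. Blondel and Tam \cite{BT} treated the \emph{strongly ramified} case, in which the field datum $E$ has maximal degree and is ramified over the fixed field $\Eo$ of the involution. They assume that $p$ is odd and that $E$ is tame. The base change is then supercuspidal, and they describe it by squaring the simple character and correcting the level zero part by the sign of a Gauss sum.

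Much less is known for $p=2$. The construction of \cite{FS} requires the group to split over a tame extension, which excludes ramified unitary groups. Parameters have been computed for special families, such as the simple supercuspidals of symplectic groups \cite{HO}. Constructions of types for arbitrary reductive groups have recently been announced (see \cite{Nie} and its references), but as far as we know they do not determine the base change.

In this paper we treat all representations of a quasi-split unitary group that have supercuspidal base change. Let $F/\Fo$ be any quadratic extension of $p$-adic fields, let $n\geq2$, and let $G$ be the quasi-split unitary group in $n$ variables. Let $\tilde\pi$ be a supercuspidal representation of $\tilde G=\GL_n(F)$, conjugate-self-dual of sign $(-1)^{n-1}$. If $n$ is even, fix a character $\mu$ of $F^\times$ extending the quadratic character attached to $F/\Fo$. If $n$ is odd, put $\mu=1$. Then
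\begin{equation}\label{tau}
\tau=\tilde\pi\otimes(\mu\circ\det)=\cInd_{\bJ}^{\tilde G}\Lambda
\end{equation}
is conjugate-orthogonal. Here $(\bJ,\Lambda)$ is an extended maximal simple type \cite{BK}. We write $J$ for the maximal compact subgroup of $\bJ$ and $\fJ$ for the ring spanned by $J$.

From $(\bJ,\Lambda)$ we construct two compact open subgroups $\cK_0,\cK_1$ of $G_W=\mathrm U(n,n)$, each consisting of the unitary elements of a copy of $\Mat_2(\fJ)$. The group $\cK_k$ has a finite-dimensional representation $\rho_k$, the positive eigenspace of the finite rank operator (\ref{T}). The conjugates $(\cK_v,\rho_v)$ of these two pairs are indexed by the \emph{vertices} $v\in G_W/\cK_0\sqcup G_W/\cK_1$. Let $R=G\ltimes N\subset G_W$ be the Bessel subgroup if $n$ is odd and the Fourier--Jacobi subgroup if $n$ is even, with its usual character or Weil representation $\nu$. It fixes an isotropic vector $e$, which cuts out a subspace $\rho_v^e\subseteq\rho_v$ by a support condition (Definition \ref{meet}). Put
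\begin{equation}\label{type}
K_v=\text{the image of $R\cap\cK_v$ in $G$},\qquad
\lambda_v=(\rho_v^e\otimes\nu^\vee)_{N\cap\cK_v}.
\end{equation}
Thus $\lambda_v$ is a finite-dimensional representation of a compact open subgroup of $G$.

\begin{thm}\label{main}
The vertices $v$ with $\lambda_v\neq0$ form exactly one $R$-orbit. For such a vertex,
$$\pi=\cInd_{K_v}^G\lambda_v$$
is irreducible and supercuspidal, and $\tilde\pi$ is its base change. Every irreducible representation of $G$ with supercuspidal base change is obtained in this way.
\end{thm}

The strongly ramified condition makes sense for every $p$ (Definition \ref{strong}), and under it the description simplifies. Fix a non-trivial character $\psi$ of $\Fo$ and put $\psi_F=\psi\circ\tr_{F/\Fo}$.

\begin{thm}\label{main2}
Suppose that $\tau$ is strongly ramified.
\begin{enumerate}[(i)]
\item For a suitable numbering, the vertex of Theorem \ref{main} lies in $G_W/\cK_0$, and $\rho_v^e=\rho_v$.
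\item If $E/F$ is tame, then $\Lambda$ is a character. Realizing $G_W$ on $E^2$, the pair $(\cK_0,\rho_0)$ is conjugate to
$$\cK=G_W\cap\begin{bmatrix}\fJ&\zeta\fJ\\ \zeta^{-1}\fJ&\fJ\end{bmatrix},\qquad
\rho\begin{bmatrix}A&B\\C&D\end{bmatrix}=
\begin{cases}\Lambda(A)&\text{if }A\in J,\\ \Lambda(B)&\text{if }B\in\zeta J,\end{cases}$$
for any $\zeta\in E$ of odd valuation.
\item Suppose moreover that the stratum is minimal. Its element $\beta$, taken relative to $\psi_F$, can be chosen skew; let $f_\beta$ be its minimal polynomial over $F$. Choose $\zeta$ of odd valuation with $(\bar\zeta-\zeta)f_\beta'(\beta)\in F^\times$, and define $(R,\nu)$ by the vectors $e,\beta e,\beta^2e,\dots$, where $e=(\zeta,1)$. Then Theorem \ref{main} holds with $(\cK_v,\rho_v^e)=(\cK,\rho)$.
\end{enumerate}
\end{thm}

For example, if $n$ is odd in (iii), then $\lambda_v$ is the character $\rho\nu^{-1}$. The group $K_v$ contains $\mathrm U_1(E/\Eo)$, and
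$$\lambda_v(y/\bar y)=\Lambda(y)\qquad\text{for all }y\in E^\times .$$
If $p$ is also odd, $\lambda_v$ extends the square root of the simple character, as in \cite{BT}; see Remark \ref{compare}.

We point out two limitations. For even $n$ we do not treat the non-quasi-split group, which \cite{BT} allows when $p$ is odd. Outside Theorem \ref{main2}(iii), the orbit of $v$ is characterized by the condition $\lambda_v\ne0$, and we have no closed formula for it.

The method of \cite{BT} is not available for $p=2$. It starts from a type for $G$ and a cover in $\mathrm U_{3n}$, both obtained through the Glauberman correspondence for an involution of a pro-$p$ group. Even its answer has no evident meaning, since a character of a pro-$2$ group has no canonical square root. We use instead the local descent of Ginzburg, Rallis and Soudry \cite{GRS,ST}, which realizes $\pi$ as a twisted Jacquet module of the Langlands quotient $\Pi$ of $\tau|\det|^{1/2}\rtimes1$. This requires only the type of $\tau$.

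The first step is to compute the intertwining operator whose image is $\Pi$ (Theorem \ref{operator}). For odd $p$, covers for the Siegel Levi subgroup are given in \cite{Blondel,GKS}. Our substitute is Lemma \ref{vanishing}, which passes from $\mathrm U(n,n)$ to $\GL_{2n}(F)$ without dividing by $2$. The role of the Gauss sum of \cite{BT} is played by an integral of $\Lambda$ over Hermitian matrices, of the kind that occurs in \cite{Goldberg}. The second step is to show that the spaces $\rho_v^e$ are linearly independent in $\Pi$ and account for its whole descent. Finally we identify the descent by the local Gan--Gross--Prasad theorem, as Jiang and Zhang \cite{JZ} do for orthogonal groups. The use of a unique double coset, and of a flag generated by $\beta$, is modelled on the explicit Whittaker functions for $\GL_n$ of \cite{BH98,PS}.

\subsection{Notations}

The field $\Fo$ is a finite extension of $\mathbb Q_p$. The conjugation of $F/\Fo$ is $z\mapsto\bar z$, and $|\cdot|$ is the normalized absolute value of $F$. For a local field $E$ we write $\mathfrak o_E$, $\mathfrak p_E$, $\mathbf k_E$, $q_E$ and $U_E^r$ as usual, and $\boldsymbol\mu_E$ for its roots of unity of order prime to $p$. We put $\tilde A=\Mat_n(F)$ and $y^*={}^t\bar y$, and we denote by $S\subset\tilde A$ the space of Hermitian matrices, with a fixed Haar measure $da$. The measure $d^\times a=|\det a|^{-n/2}da$ is invariant under $a\mapsto gag^*$ and under $a\mapsto a^{-1}$. The local Langlands correspondence and the standard base change are those of \cite{Mok,KMSW}.

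\section{Review of known results}

\subsection{Unitary groups}

Let $W=F^n\oplus F^n$, with the skew-Hermitian form $\langle(z_1,z_1'),(z_2,z_2')\rangle=z_1^*z_2'-(z_1')^*z_2$, and let $G_W$ be its unitary group. For $g,Y\in\tilde G$ and $a,b\in S$, it contains
$$i_M(g)=\sm{g&0\\0&(g^*)^{-1}},\quad u(b)=\sm{1&b\\0&1},\quad \bar u(a)=\sm{1&0\\a&1},\quad w_Y=\sm{0&Y\\-(Y^*)^{-1}&0}.$$
Let $P$ be the block upper triangular subgroup. A \emph{frame} is a $2n\times n$ matrix whose columns span a maximal isotropic subspace. The group $G_W$ acts on frames on the left, and $\tilde G$ acts on the right. We put
$$\xi_a=\sm{1\\a}\quad(a\in S),\qquad [\xi,\xi']=A^*C'-C^*A'\quad\text{for }\xi=\sm{A\\C},\ \xi'=\sm{A'\\C'}.$$
This pairing is $G_W$-invariant, and $[\xi',\xi]=-[\xi,\xi']^*$.

\subsection{Cuspidal types}

We recall some properties of the type in (\ref{tau}) from \cite[\S3.1, Ch.~6]{BK}. Let $E$ be the field datum, $\varpi$ a uniformizer of $E$, and $m=n/[E:F]$. There are two-sided ideals $\fH^1,\fJ^1$ of $\fJ$, normalized by $\bJ=\varpi^{\mathbb Z}J$, such that
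$$\varpi\fJ\subseteq\fH^1\subseteq\fJ^1\subset\fJ,\qquad \fJ/\fJ^1\cong\Mat_m(\mathbf k_E),\qquad J=\fJ^\times .$$
The group $J^1=1+\fJ^1$ is the largest normal pro-$p$ subgroup of $J$. Its subgroup $H^1=1+\fH^1$ consists of the elements acting by scalars in $\Lambda$, and it acts by the simple character $\theta$. In level zero we take $E=F$, $\fJ=\Mat_n(\mathfrak o_F)$ and $\fH^1=\fJ^1=\varpi\fJ$.

The $\fJ$-lattices in $F^n$ form a chain $\cL_i=\varpi^i\cL_0$, with hereditary order $\fA$, and $\fJ^1\cL_i\subseteq\cL_{i+1}$. We put
$$\alpha(z)=\sup\{i:z\in\cL_i\},\qquad Q=|\det\varpi|^{-1}=q_E^m .$$
The space $\cV$ of $\Lambda$ is the $\Lambda|_J$-isotypic subspace of $\tau$, and is irreducible under $J$. The representation $\tau$ is unitary, and is the orthogonal sum of the spaces $\tau(g)\cV$ for $g\in\tilde G/\bJ$.

Since $\tau$ is conjugate-self-dual, there is a unitary involution $\tau^\sharp(1)$ intertwining $\tau(g)$ with $\tau((g^*)^{-1})$. It is unique up to a sign, which we fix in Corollary \ref{eigen}. Put $\tau^\sharp(Y)=\tau(Y)\tau^\sharp(1)$. Then
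\begin{equation}\label{sharp}
\tau^\sharp(gYh^*)=\tau(g)\tau^\sharp(Y)\tau(h)^{-1},\qquad
\tau^\sharp(Y^*)=\tau^\sharp(Y)^{-1},\qquad \tau^\sharp(-Y)=\tau^\sharp(Y).
\end{equation}
The last identity holds because the central character of $\tau$ is trivial on $\Fo^\times$. The type of $\tau$ is unique up to conjugacy \cite[(6.2.4)]{BK}, so
$$\bJ^\sharp=\{Y\in\tilde G:\tau^\sharp(Y)\cV=\cV\}$$
is a single coset $\bJ Y_0$. We write $\Lambda^\sharp(Y)=\tau^\sharp(Y)|_{\cV}$ for $Y\in\bJ^\sharp$, and put $Y_k=\varpi^kY_0$ and $\bJ_k^\sharp=JY_k$. Each $\bJ^\sharp_k$ is stable under $*$. For $Y\in\bJ^\sharp$, the map $y\mapsto Yy^*Y^{-1}$ preserves $\bJ$, $J$, $J^1$ and $H^1$, hence also $\fJ$, $\fJ^1$ and $\fH^1$. Consequently the lattices $\fJ Y_k$, $Y_k^{-1}\fJ$ and $Y_k^{-1}\fH^1$ are stable under $*$.

\subsection{Covering types}\label{cover}

The only cover we need is in $\GL_{2n}(F)$. By \cite[(5.5.11), (7.2.17), (7.2.19)]{BK}, the group
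$$J_P=\begin{bmatrix}J&\fJ\\ \fH^1&J\end{bmatrix}$$
has a representation $\lambda_P$ that is trivial on the two unipotent factors and restricts to $\Lambda\boxtimes\Lambda$ on $J\times J$. Every element intertwining $\lambda_P$ lies in $J_PwJ_P$ for a block monomial matrix $w$ whose non-zero blocks are powers of $\varpi$.

The shape of $J_P$ (cf.\ \cite{Blondel}) follows, for every $p$, from the definitions in \cite[\S3.1]{BK}. Indeed, for the order $\sm{\fA&\fA\\ \varpi\fA&\fA}$ the critical exponents are doubled, and the $j$-th power of the radical has upper right block $\varpi^{\lfloor j/2\rfloor}\fA$ and lower left block $\varpi^{\lfloor j/2\rfloor+1}\fA$.

\subsection{Parabolic induction}\label{induction}

We realize the normalized induction $I(s)=\Ind_P^{G_W}\tau|\det|^s$ on the smooth functions on frames satisfying
$$f(\xi g)=|\det g|^{-s-n/2}\tau(g)^{-1}f(\xi).$$
For real $s$, the formula $(f,f')=\int_S(f(\xi_a),f'(\xi_a))\,da$ defines an invariant sesquilinear pairing between $I(-s)$ and $I(s)$. The standard intertwining operator $M(s):I(s)\to I(-s)$ is given, for $\mathrm{Re}(s)$ large, by
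\begin{equation}\label{M}
M(s)f(\xi)=\int_S\tau^\sharp([\xi_a,\xi]^{-1})f(\xi_a)\,|\det[\xi_a,\xi]|^{s-n/2}\,da .
\end{equation}
Its meromorphic continuation has no poles off the imaginary axis.

Let $\varphi$ be the parameter of $\tau$. As $\varphi$ is conjugate-orthogonal, $I(1/2)$ has length two \cite{Shahidi,Goldberg,Henniart}. The kernel $\St$ of $M(1/2)$ is the generic discrete series representation with parameter $\varphi\boxtimes S_2$, where $S_2$ is the standard representation of $\mathrm{SL}_2(\mathbb C)$ \cite{Moeglin}. The image $\Pi\subset I(-1/2)$ is irreducible, and
\begin{equation}\label{MM}
M(-1/2)M(1/2)=0.
\end{equation}
The representation $I(0)$ is irreducible, and is the only member of the packet of $\varphi\oplus\varphi$.

\subsection{Descent and the Gan--Gross--Prasad theorem}

Put $\ell=\lfloor n/2\rfloor$ and $\ell'=n-\ell$. A \emph{descent datum} is a sequence of linearly independent vectors $e=e_1,\dots,e_{\ell+1}$ in $W$ such that $\langle e_i,e_j\rangle=0$ for $i+j\le n$, and such that $\delta=\langle e_{\ell'},e_{\ell+1}\rangle$ is non-zero and satisfies $\bar\delta=(-1)^n\delta$. We fix any such datum.

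Let $X_i$ be the span of $e_1,\dots,e_i$, and let $N$ be the unipotent radical of the stabilizer of $X_1\subset\dots\subset X_\ell$. Put
$$R=\{h\in G_W:he_i\in e_i+X_{i-1}\text{ for }i\le\ell'\},\qquad
N_0=\{h\in N:(h-1)X_\ell^\perp\subseteq X_{\ell'-1}\}.$$
Then $R/N=\mathrm U(X_{\ell'}^\perp/X_\ell)$ is our group $G$. For $h\in N_0$ and $i\le\ell$, write $he_{i+1}\equiv e_{i+1}+h_ie_i \bmod X_{i-1}$, and put
$$\psi_N(h)=\psi\Big(\sum_{i\le\ell}h_i+\sum_{i<\ell'}\bar h_i\Big).$$
If $n$ is odd, then $N_0=N$, and the same formula defines a character $\nu$ of $R$. If $n$ is even, $\nu$ is the Weil representation of $R$ attached to $\mu$ on which $N_0$ acts by $\psi_N$; see \cite[\S12]{GGP}. In both cases $\nu|_N$ is admissible.

For a smooth representation $\Sigma$ of $R$ and an irreducible representation $\pi'$ of $G$, put
$$\cD(\Sigma)=(\Sigma\otimes\nu^\vee)_N,\qquad \mathrm m(\Sigma,\pi')=\dim\Hom_G(\cD(\Sigma),\pi').$$
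The functor $\cD$ is exact.

\begin{thm}[\cite{BP}, \cite{GI}, {\cite[Th.~19.1]{GGP}}]\label{ggp}
Let $\varphi_1$ and $\varphi_2$ be tempered parameters for $G_W$ and $G$. In the product of their Vogan packets, exactly one pair $(\Sigma,\pi'^\vee)$ on a relevant pure inner form has $\mathrm m(\Sigma,\pi')\neq0$, and this multiplicity is $1$. The label of this pair is the character of the component group with values
$$\epsilon(\tfrac12,\varphi_{1,i}\otimes\varphi_2\otimes\mu^{-1},\psi_0)\quad\text{and}\quad
\epsilon(\tfrac12,\varphi_1\otimes\varphi_{2,j}\otimes\mu^{-1},\psi_0)$$
on the generators indexed by the summands $\varphi_{1,i}$ and $\varphi_{2,j}$. The character $\psi_0$ of $F/\Fo$ and the normalization of the labels are independent of the parameters. The trivial label belongs to a generic representation of $G_W\times G$.
\end{thm}

We also recall from \cite{Moeglin} that $\tilde\pi$ is the base change of exactly one irreducible representation $\pi$ of $G$, and that $\pi$ is supercuspidal.

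\section{Types for unitary groups}

\subsection{Compact subgroups}

For $k\in\mathbb Z$ we put
$$\cK_k=G_W\cap\begin{bmatrix}\fJ&\fJ Y_k\\ Y_k^{-1}\fJ&\fJ^*\end{bmatrix},\qquad
\cX_k=\cK_k\xi_0,\qquad L_k=S\cap Y_k^{-1}\fH^1 .$$
The displayed order is conjugate to $\Mat_2(\fJ)$ under $\diag(1,Y_k)$ and is stable under the adjoint involution. Hence $\cK_k$ is a compact open subgroup. It contains $w_Y$ for $Y\in\bJ_k^\sharp$, and it preserves the function
$$\alpha_k(z,z')=\min\{\alpha(z),\alpha(Y_kz')\}-k/2$$
on $W$. Note that $L_{k-1}\subseteq S\cap Y_{k-1}^{-1}\fJ\subseteq L_k$.

Let $I_k$ be the space of locally constant functions $f:\cX_k\to\cV$ with $f(\xi j)=\Lambda(j)^{-1}f(\xi)$ for $j\in J$. This is the representation of $\cK_k$ induced from $\Lambda|_J$, inflated to $P\cap\cK_k$. Each $f\in I_k$ has a unique extension $f^{(s)}\in I(s)$ supported in $\cX_k\tilde G$.

Call $\xi,\xi'\in\cX_k$ \emph{opposite} if $[\xi,\xi']\in Y_k^{-1}J$. Put $d_k=|\det Y_k|$, and define
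\begin{equation}\label{T}
T_kf(\xi')=d_k^{n/2}\int_{\xi\text{ opposite to }\xi'}\Lambda^\sharp([\xi,\xi']^{-1})f(\xi)\,d\xi,\qquad f\in I_k .
\end{equation}
Here $d\xi$ is the invariant measure on $\cX_k/J$ that equals $da$ on the frames $\xi_a$. The kernel is locally constant and $\cK_k$-invariant, it vanishes on the diagonal, and it is Hermitian by (\ref{sharp}). So $T_k$ is a non-zero self-adjoint $\cK_k$-endomorphism of finite rank and trace zero. For $Y\in\bJ_k^\sharp$ we have
\begin{equation}\label{Tvalue}
T_kf\big(\sm{0\\Y^{-1}}\big)=d_k^{n/2}\Lambda^\sharp(Y)\int_{S\cap Y_k^{-1}\fJ}f(\xi_a)\,da .
\end{equation}

For $x\in\cV$, let $\phi_{k,x}\in I_k$ be the function supported on $\{\xi_aj:a\in L_k,\ j\in J\}$ with $\phi_{k,x}(\xi_a)=x$. The $\cK_k$-translates of these functions are called \emph{basic vectors}. They span a finite-dimensional space $\cE_k$. If $f$ is orthogonal to $\cE_k$, then the integral in (\ref{Tvalue}) vanishes for $f$ and for all its translates, so $T_kf=0$. Therefore $T_k$ preserves $\cE_k$, and its restriction to $\cE_k$ is non-zero and has trace zero.

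\subsection{Reducibility results}

By (\ref{sharp}), the operator
$$c_k=\int_{S\cap\bJ_k^\sharp}\Lambda^\sharp(Y)\,d^\times Y$$
is self-adjoint and commutes with $\Lambda(J)$, so it is a real scalar. The substitution $Y\mapsto\varpi Y\varpi^*$ shows that $c_{k+2}=c_k$. We prove the following theorem in Section \ref{computation}.

\begin{thm}\label{operator}
For $f\in\cE_k$ we have
$$M(s)f^{(s)}=d_k^{-s}\big(T_kf+\gamma_k(s)f\big)^{(-s)},\qquad
\gamma_k(s)=\frac{c_{k-1}Q^{-s}+c_kQ^{-2s}}{1-Q^{-2s}} .$$
\end{thm}

\begin{cor}\label{eigen}
We have $c_0+c_1\neq0$. Fix the sign of $\tau^\sharp(1)$ so that $c_0+c_1>0$, and put $t=Q^{-1/2}$. Then $T_k$ has exactly two eigenvalues on $\cE_k$, namely
$$\frac{c_k+tc_{k-1}}{1-t^2}>0\qquad\text{and}\qquad-t\,\frac{c_{k-1}+tc_k}{1-t^2}<0 .$$
Let $\rho_k$ be the positive eigenspace. On $\cE_k$, the operator $M(1/2)$ is a positive multiple of the orthogonal projection onto $\rho_k$.
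\end{cor}

\begin{proof}
The two numbers are $-\gamma_k(-1/2)$ and $-\gamma_k(1/2)$. By (\ref{MM}) and Theorem \ref{operator}, they are the only possible eigenvalues. A non-zero self-adjoint operator of trace zero has eigenvalues of both signs. Hence both numbers occur, and $c_k+tc_{k-1}$ and $c_{k-1}+tc_k$ are non-zero of the same sign. Their sum is $(1+t)(c_0+c_1)$. The last assertion now follows from Theorem \ref{operator}.
\end{proof}

We regard $\rho_k$ as a subspace of $\Pi$ through $f\mapsto f^{(-1/2)}$. For $g\in\varpi^iJ$, the element $i_M(g)$ carries $\cK_k$ and $\alpha_k$ to $\cK_{k+2i}$ and $\alpha_{k+2i}$, and
\begin{equation}\label{shift}
i_M(g)\phi_{k,x}^{(s)}=|\det g|^{s+n/2}\phi^{(s)}_{k+2i,\Lambda(g)x}.
\end{equation}
It therefore carries $\cE_k$ and $\rho_k$ to $\cE_{k+2i}$ and $\rho_{k+2i}$. Let $v_0,v_1$ be the base points of the set of vertices $G_W/\cK_0\sqcup G_W/\cK_1$, and put $v_{k+2}=i_M(\varpi)v_k$ for all $k$. At a vertex $v=hv_k$, we define $\cK_v$, $\alpha_v$, $\cE_v$, $\rho_v$ and the basic vectors by transport under $h$.

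\begin{dfn}\label{meet}
A frame $\xi$ \emph{meets $e$ at $v$} if $\alpha_v(e-\xi z)>\alpha_v(e)$ for some $z\in F^n$. We denote by $\rho_v^e$ the space of functions in $\rho_v$ that vanish on all frames meeting $e$ at $v$.
\end{dfn}

For $a\in L_k$, the element $\bar u(a)$ acts trivially on the graded space attached to $\alpha_k$. Hence, writing $h^{-1}e=(z,z')$, we have for every $a\in L_k$
\begin{equation}\label{criterion}
h\xi_a\text{ meets $e$ at }hv_k\iff\alpha(z)<\alpha(Y_kz').
\end{equation}
So either all frames in the support of a basic vector meet $e$, or none does. We say accordingly that the basic vector \emph{meets} or \emph{avoids} $e$. The two kinds span mutually orthogonal subspaces of $\cE_v$.

The second result that we postpone is proved in Section \ref{independence}.

\begin{thm}\label{direct}
The subspaces $\rho_v^e$ of $\Pi$, where $v$ runs over all vertices, are linearly independent.
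\end{thm}

\subsection{The main result for base change}

\begin{prop}\label{decomposition}
We have $\cD(\Pi)\cong\bigoplus_v\cInd_{K_v}^G\lambda_v$, where $v$ runs over representatives of the $R$-orbits of vertices.
\end{prop}

\begin{proof}
Let $\Pi'=\sum_v\rho_v^e$. Since $R$ fixes $e$, Theorem \ref{direct} shows that $\Pi'$ is the direct sum, over the $R$-orbits, of the representations $\cInd_{R\cap\cK_v}^R\rho_v^e$. So $\cD(\Pi')$ is the right hand side, and we must show that $\cD(\Pi/\Pi')=0$.

The orthogonal complement of $\rho_v^e$ in $\rho_v$ is spanned by the projections of the basic vectors that meet $e$. By Corollary \ref{eigen}, it is spanned by their images under $M(1/2)$. For such a vector we have
$$h\phi_{k,x}^{(1/2)}=\sum_{a\in L_k/L_{k-1}}h\bar u(a)\phi_{k-1,x}^{(1/2)} .$$
By (\ref{criterion}), each vertex $v'=h\bar u(a)v_{k-1}$ satisfies $\alpha_{v'}(e)=\alpha_v(e)+\frac12$. Thus $\rho_v$ is contained in the sum of $\Pi'$ and of spaces $\rho_{v'}$ with this property. As $\Pi$ is irreducible, it is the sum of all the $\rho_v$. Iterating, we see that for every constant $C$, the quotient $\Pi/\Pi'$ is spanned by the $\rho_v$ with $\alpha_v(e)>C$.

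It is now enough to show that, when $\alpha_v(e)$ is large, some element of $N_0$ outside $\ker\psi_N$ acts trivially on $\rho_v$. Let $\mathcal C$ be a special maximal compact subgroup of $G_W$, and let $\mathcal C'$ be an open normal subgroup acting trivially on $\rho_0$ and $\rho_1$. Choose a complement $W_\ell$ of $X_\ell$ in $X_\ell^\perp$, containing $e_{\ell+1}$ if $n$ is odd. By the Iwasawa decomposition, $v$ is $N$-conjugate to $\mathbf tg\kappa v_k$, where $k\in\{0,1\}$, $\kappa\in\mathcal C$, $g\in\mathrm U(W_\ell)$, and $\mathbf t$ is a torus element with $\mathbf te_i=t_ie_i$ for $i\le\ell$.

Suppose that $\psi_N$ is trivial on $N_0\cap\mathbf tg\,\mathcal C'(\mathbf tg)^{-1}$. The simple root subgroups show that $|t_i/t_{i+1}|$ is bounded above, independently of $v$, for $i<\ell$. If $n$ is even, the transvections along $e_\ell$ bound $|t_\ell|$. If $n$ is odd, we obtain a bound on $|t_\ell|\,\|g^{-1}e_{\ell+1}\|$. This again bounds $|t_\ell|$, because $\langle g^{-1}e_{\ell+1},g^{-1}e_{\ell+1}\rangle=\delta\neq0$. Hence $|t_1|$ is bounded above, and so is $\alpha_v(e)=\alpha_k(\kappa^{-1}t_1^{-1}e)$.
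\end{proof}

The next lemma is a standard orbit computation (cf.\ \cite{GRS}).

\begin{lem}\label{constant}
The isomorphism class of $\cD(I(s))$ does not depend on $s$.
\end{lem}

\begin{proof}
Let $I'(s)\subset I(s)$ consist of the sections supported on the maximal isotropic subspaces $\Xi$ that do not contain $e$. These subspaces form one orbit under the stabilizer of $e$, and the isotropy group acts on $\Xi$ through the mirabolic subgroup fixing the linear form $\langle e,\cdot\rangle$. All supercuspidal representations of $\tilde G$ have the same restriction to the mirabolic subgroup \cite[\S5]{BZ}. Hence $I'(s)|_R$ does not depend on $s$.

It remains to show that $\cD(I(s)/I'(s))=0$. By the localization principle \cite[6.9]{BZ}, it suffices to find, for every $\Xi$ containing $e$, an element of $N_0$ outside $\ker\psi_N$ that acts trivially on $\Xi$. Let $j\le\ell$ be maximal with $X_j\subseteq\Xi$, and consider the isometries
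$$z\mapsto z+\langle y,z\rangle e_j+\langle e_j,z\rangle y,\qquad y\in\Xi .$$
If $j<\ell'$, they lie in $N_0$, and $\psi_N$ takes the value $\psi_F(\langle y,e_{j+1}\rangle)$. This is not identically $1$, since $e_{j+1}\notin\Xi$. If $j=\ell=\ell'$, we use those with $y\in Fe_\ell$.
\end{proof}

\begin{lem}\label{difference}
Let $\pi'$ be an irreducible tempered representation of $G$. Then $\mathrm m(I(0),\pi')-\mathrm m(\St,\pi')$ is $1$ if $\pi'\cong\pi$, and is $0$ otherwise.
\end{lem}

\begin{proof}
Let $\varphi_2$ be the parameter of $\pi'^\vee$, let $\varphi_2'$ be a conjugate-self-dual summand of it, and put $\Theta=\varphi\otimes\varphi_2'\otimes\mu^{-1}$. With $\epsilon=\epsilon(\frac12,\cdot,\psi_0)$, we have $\epsilon(\Theta)^2=1$ \cite[\S5]{GGP}. So the label in Theorem \ref{ggp} is trivial for $\varphi_1=\varphi\oplus\varphi$.

Now let $\varphi_1=\varphi\boxtimes S_2$. If $\Theta$ has no inertia invariants, then $\epsilon(\Theta\otimes S_2)=\epsilon(\Theta)^2=1$. Otherwise $\varphi_2'=\varphi_2$ is an unramified twist of $\varphi^\vee\otimes\mu$, and $\epsilon(\Theta\otimes S_2)$ is the determinant of $-\mathrm{Frob}$ on the inertia invariants. On this space the characteristic polynomial of Frobenius is $X^d-1$ if $\varphi_2\cong\varphi^\vee\otimes\mu$ and $X^d+1$ if not, where $d$ is the number of unramified self-twists of $\varphi$. The determinant is $-1$ in the first case and $1$ in the second.

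So if $\pi'\not\cong\pi$, both labels are trivial, and the two multiplicities are equal. If $\pi'\cong\pi$, the second label is non-trivial on the component group of $\varphi\boxtimes S_2$, whence $\mathrm m(\St,\pi)=0$. On the other hand $\mathrm m(I(0),\pi)=1$, because $\pi$ is the only representation of $G$ in its packet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{decomposition}, $\cD(\Pi)$ is projective. Hence $\cD(I(1/2))\cong\cD(\St)\oplus\cD(\Pi)$. By the two lemmas, $\pi$ is the only irreducible tempered quotient of $\cD(\Pi)$, and $\mathrm m(\Pi,\pi)=1$.

Every non-zero direct summand of $\cInd_{K_v}^G\lambda_v$ has an irreducible tempered quotient. Indeed, it is cut out by a non-zero idempotent matrix over $C_c^\infty(G)$, and by the Plancherel theorem this matrix acts non-trivially in some irreducible tempered representation. It follows that $\lambda_v\ne0$ for exactly one orbit. Since $\pi$ is supercuspidal and $G$ has compact center, $\pi$ is a direct summand of $\cInd_{K_v}^G\lambda_v$. Its complement has no irreducible tempered quotient, and so is zero. The last assertion holds because $\tilde\pi$ determines $\pi$.
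\end{proof}

\subsection{The strongly ramified case}

\begin{dfn}\label{strong}
We call $\tau$ \emph{strongly ramified} if $m=1$ and, for $Y\in\bJ^\sharp$, the map $y\mapsto Yy^*Y^{-1}$ induces the identity on $\fJ/\fJ^1=\mathbf k_E$.
\end{dfn}

This forces $F/\Fo$ to be ramified. For a skew stratum it is the condition of \cite{BT}. The following proposition contains Theorem \ref{main2}(i).

\begin{prop}\label{strongprop}
Suppose that $\tau$ is strongly ramified. We can choose $Y_0$ so that $S\cap\bJ_0^\sharp$ is empty. Then $c_0=0$ and $c_1>0$. For $v=hv_k$ and $h^{-1}e=(z,z')$, we have
$$\rho_v^e=\begin{cases}\rho_v&\text{if $k$ is even and }\alpha(z)=\alpha(Y_kz'),\\0&\text{otherwise.}\end{cases}$$
\end{prop}

\begin{proof}
For $Y\in\bJ^\sharp$ put $h_Y(z_1,z_2)=z_1^*Y^{-1}z_2$. The set $\{z:h_Y(\cL_0,z)\subseteq\mathfrak p_F^2\}$ is a $\fJ$-lattice, and it is multiplied by $g$ when $Y$ is replaced by $gY$. Choose $Y_0$ so that it equals $\cL_1$ for $Y\in\bJ_0^\sharp$.

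Suppose that such a $Y$ is Hermitian. Then $h_Y$ induces a non-degenerate $\mathbf k_F$-bilinear form on the $\mathbf k_E$-line $\cL_0/\cL_1$, with values in $\mathfrak p_F/\mathfrak p_F^2$, for which $\mathbf k_E$ acts by self-adjoint operators. The form is alternating, because $\Fo\cap\mathfrak p_F\subset\mathfrak p_F^2$. So it vanishes on $(z,y^2z)$ for all $y\in\mathbf k_E$. Since the squares span $\mathbf k_E$, the form is zero, a contradiction. Hence $c_0=0$, and $c_1>0$ by Corollary \ref{eigen}.

We may now assume that $h=1$. Consider the reduction map
$$\cX_k\to\mathbb P^1(\mathbf k_E),\qquad \sm{A\\C}\mapsto(A:Y_kC)\bmod\fJ^1 .$$
For even $k$ its image is $\{(1:0),(0:1)\}$, since otherwise $AC^{-1}$ would lie in $S\cap\bJ_k^\sharp$. Every basic vector is supported in one fibre, so $\cE_k$ is the direct sum of the spaces $\cE_k(\mathsf p)$ supported over the points $\mathsf p$.

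No two frames in a fibre are opposite. Hence $(T_kf,f)=0$ on $\cE_k(\mathsf p)$, and the projection $\cE_k(\mathsf p)\to\rho_k$ is injective. From $\tr T_k=0$ and the eigenvalues in Corollary \ref{eigen}, we get $\dim\cE_k=2\dim\rho_k$ for even $k$, and $\dim\cE_k=(q_E+1)\dim\rho_k$ for odd $k$. So the projection is bijective for the two points above if $k$ is even, and for all $q_E+1$ points if $k$ is odd.

Finally, the leading term of $(z,Y_kz')$ defines a point $\mathsf p_e\in\mathbb P^1(\mathbf k_E)$, and a frame in $\cX_k$ meets $e$ exactly when it lies over $\mathsf p_e$. Thus $\rho_v^e$ is the orthogonal complement in $\rho_k$ of the projection of $\cE_k(\mathsf p_e)$, which gives the result.
\end{proof}

\begin{rmk}
The inertial class of a strongly ramified $\tau$ contains one other conjugate-self-dual representation, obtained by changing the sign of $\Lambda(\varpi)$. Separating these two candidates is the purpose of the Gauss sum in \cite{BT}. Here it is done by the condition $c_1>0$: passing to the other candidate leaves $\Lambda^\sharp$ unchanged on $\bJ_1^\sharp$ and changes its sign on $\bJ_0^\sharp$, so it exchanges the two eigenspaces of $T_0$.
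\end{rmk}

\section{The coefficients}

We now prove Theorems \ref{operator} and \ref{direct}. In this section $\tau$ need not be strongly ramified.

\subsection{A vanishing lemma}

\begin{lem}\label{vanishing}
Let $b\in S$ and $\Omega=\{a\in L_k:1+ba\in J\}$. If $\Phi=\int_\Omega\Lambda(1+ba)\,da$ is non-zero, then $b\in\fJ Y_k$ or $b\in\bJ^\sharp$.
\end{lem}

\begin{proof}
Write $Y=Y_k$. The associative law $y\circ y'=y+y'+yby'$ on $\tilde A$ satisfies
$$1+b(y\circ y')=(1+by)(1+by'),\qquad (y\circ y')^*=(y')^*\circ y^* .$$
The compact open set
$$\mathcal Y=\{y\in Y^{-1}\fH^1:\ 1+by\in J,\ 1+by^*\in J\}$$
is a group for this law, the inverse of $y$ being $-y(1+by)^{-1}$. It is stable under $*$, and $\Omega=\mathcal Y\cap S$. So $\mathcal Y$ acts on $\Omega$ by $a\mapsto y\circ a\circ y^*$. This map is affine, with linear part $a\mapsto(1+yb)a(1+yb)^*$, and so preserves $da$. It follows that
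$$\Lambda(1+by)\,\Phi\,\Lambda(1+by^*)=\Phi\qquad\text{for }y\in\mathcal Y .$$
Put $b_1=bY^{-1}$ and $\Phi_1=\Phi\Lambda^\sharp(Y)^{-1}$. By (\ref{sharp}), the last identity says that
$$\Lambda(1+b_1y)^{-1}\,\Phi_1\,\Lambda(1+yb_1)=\Phi_1$$
for all $y$ in $\mathcal Y_1=Y\mathcal Y=\{y\in\fH^1:1+b_1y\in J,\ 1+yb_1\in J\}$. Hence
\begin{equation}\label{GLintegral}
\int_{\mathcal Y_1}\Lambda(1+b_1y)^{-1}\otimes\Lambda(1+yb_1)\,dy\neq0,
\end{equation}
because the linear map $\Psi\otimes\Psi'\mapsto\Psi\Phi_1\Psi'$ sends it to a positive multiple of $\Phi_1$.

We interpret (\ref{GLintegral}) in $\GL_{2n}(F)$. Let $\tilde U=u(\tilde A)$, and consider the unitary representation compactly induced from $\Lambda\boxtimes\Lambda$ on the unimodular group $(J\times J)\tilde U$. The functions $uj\mapsto\lambda_P(j)x$ supported on $\tilde UJ_P$, for $x\in\cV\otimes\cV$, form a copy of $\lambda_P$. When $1+yb_1$ is invertible, we have
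\begin{equation}\label{LU}
\bar u(y)u(b_1)=u\big(b_1(1+yb_1)^{-1}\big)\,\diag\big((1+b_1y)^{-1},1+yb_1\big)\,\bar u\big((1+yb_1)^{-1}y\big).
\end{equation}
So (\ref{GLintegral}) is, up to a positive constant, the compression of the operator $u(b_1)$ to this copy of $\lambda_P$. Therefore $u(b_1)$ intertwines $\lambda_P$.

By Section \ref{cover}, $u(b_1)\in J_PwJ_P$, where $w$ is block monomial. Taking determinants, its blocks are $\varpi^i$ and $\varpi^{-i}$ for some $i\geq0$. If $i=0$, then $b_1\in\fJ$. If $i>0$, then $\varpi^iu(b_1)$ lies in $\Mat_2(\fJ)$, and its image in $\Mat_{2m}(\mathbf k_E)$ has rank $m$. The only block of this image that can be non-zero is that of $\varpi^ib_1$. Hence $\varpi^ib_1\in J$, and $b\in\bJ^\sharp$.
\end{proof}

\subsection{Computation of the intertwining operator}\label{computation}

We prove Theorem \ref{operator}. By equivariance and meromorphic continuation, we may take $f=\phi_{k,x}$ and $\mathrm{Re}(s)>n/2$. Then
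$$M(s)f^{(s)}(\xi)=\int_{L_k}\tau^\sharp([\xi_a,\xi]^{-1})x\,|\det[\xi_a,\xi]|^{s-n/2}\,da,$$
and the integrand is bounded.

We first determine the support. Suppose that the integral is non-zero. Then, for some $g\in\tilde G$, the part on which $[\xi_a,\xi]^{-1}\in g\bJ_k^\sharp$ is non-zero. Replacing $\xi$ by a suitable element of $\bar u(L_k)\xi\tilde G$, we may assume that $g=1$, that $a=0$ lies in this part, and that
$$\xi=\sm{-b\\1}Y_k^{-1}\qquad\text{with }b\in S .$$
Then $[\xi_a,\xi]=(1+ab)Y_k^{-1}$, and $\tau^\sharp([\xi_a,\xi]^{-1})=\tau^\sharp(Y_k)\tau(1+ba)$. So the part in question is a multiple of $\Lambda^\sharp(Y_k)\Phi x$, with $\Phi$ as in Lemma \ref{vanishing}. If $b\in\fJ Y_k$, then $\xi$ lies in $\cX_k$ and is opposite to $\xi_0$. Otherwise $b\in\bJ_j^\sharp$ with $j<k$. Then $b^{-1}\in L_k$, and $\xi\in\xi_{-b^{-1}}\tilde G$ lies in the support of $f^{(s)}$.

Up to the action of $\tilde G$, it thus suffices to evaluate at two kinds of frames. The first are the frames $\xi\in\cX_k$ opposite to $\xi_0$. Since $L_k\subseteq Y_k^{-1}\fJ^1$, a frame in $\cX_k$ is opposite either to all the $\xi_a$ with $a\in L_k$, or to none of them. Hence $T_kf$ is supported on the frames of the first kind, and on them $f$ vanishes and $M(s)f^{(s)}=d_k^{-s}T_kf$.

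The second kind are the frames $\xi_{a'}$ with $a'\in L_k$. As $[\xi_a,\xi_{a'}]=a'-a$, the value there is
$$\int_{L_k}\tau^\sharp(a^{-1})x\,|\det a|^s\,d^\times a .$$
This expression is $J$-equivariant in $x$, so it lies in $\cV$. We may therefore project the integrand onto $\cV$. Only those $a$ with $a^{-1}\in\bJ^\sharp$ remain, and such an $a$ lies in $L_k$ exactly when $a^{-1}\in\bJ_j^\sharp$ with $j<k$. The value is
$$\sum_{j<k}c_jd_j^{-s}\,x=d_k^{-s}\sum_{i\ge1}c_{k-i}Q^{-is}\,x=d_k^{-s}\gamma_k(s)x .$$
This proves Theorem \ref{operator}.\qed

\subsection{Linear independence}\label{independence}

We use the pairing of Section \ref{induction}. Its first argument is always taken in $I(-1/2)$ and its second in $I(1/2)$.

\begin{lem}\label{aligned}
Let $\phi$ and $\phi'$ be basic vectors at $v$ and $v'$ that avoid $e$. Suppose that $\alpha_{v'}(e)\le\alpha_v(e)$ and $(\phi,\phi')\ne0$. Then there are $h\in G_W$, $x\in\cV$ and integers $k'\le k$ such that
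$$\phi=h\phi_{k,x},\qquad v=hv_k,\qquad v'=hv_{k'} .$$
\end{lem}

\begin{proof}
Write $\phi=h\phi_{k,x}$ and $\phi'=h'\phi_{k',x'}$, so that $(\phi,\phi')=\int_{L_k}(x,\phi'(h\xi_a))\,da$. The integrand vanishes unless $h\xi_a=h'\xi_{a'}g$ with $a'\in L_{k'}$ and $g\in\bJ$. For some $i$, the part on which $g\in\varpi^iJ$ is non-zero. Choose one triple $(a,a',g)$ in this part, replace $h$ by $h\bar u(a)$ and $h'$ by $h'\bar u(a')i_M(g)$, and adjust $k'$ and $x'$ according to (\ref{shift}). Now $h'=hu(b)$ with $b\in S$, and the part on which $g\in J$ is non-zero.

Since $u(-b)\xi_a=\xi_{a(1-ba)^{-1}}(1-ba)$, this part equals
$$\int_{a\in L_k\cap L_{k'},\ 1-ba\in J}(\Lambda(1-ba)x,x')\,da .$$
Put $h^{-1}e=(z,z')$. As both vectors avoid $e$, (\ref{criterion}) gives
$$\alpha(z)\ge\alpha(Y_kz'),\qquad\alpha(z-bz')\ge\alpha(Y_{k'}z').$$
In particular $z'\ne0$, and we have $\alpha_v(e)=\alpha(Y_0z')+k/2$ and $\alpha_{v'}(e)=\alpha(Y_0z')+k'/2$. Hence $k'\le k$, and $\alpha(bz')\ge\alpha(Y_{k'}z')$.

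By Lemma \ref{vanishing}, either $b\in\fJ Y_{k'}$ or $b\in\bJ_j^\sharp$ for some $j$. In the second case the last inequality gives $j\ge k'$, so again $b\in\fJ Y_{k'}$. Thus $u(b)\in\cK_{k'}$, and $v'=hv_{k'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{direct}]
We claim that $(f,f')=0$ whenever $f\in\rho_v^e$, $f'\in\rho_{v'}^e$, $v\neq v'$ and $\alpha_{v'}(e)\le\alpha_v(e)$. This implies the theorem: given a relation $\sum_vf_v=0$ with non-zero terms, pairing it with a term $f_{v'}$ for which $\alpha_{v'}(e)$ is minimal gives $(f_{v'},f_{v'})=0$, a contradiction.

Both $f$ and $f'$ are sums of basic vectors that avoid $e$. Suppose that one such summand $\phi$ of $f$ has $(\phi,f')\ne0$. By Lemma \ref{aligned}, after translating everything by $h^{-1}$, we may assume that $\phi=\phi_{k,x}$, $v=v_k$ and $v'=v_{k'}$, with $k'<k$. Writing $e=(z,z')$, we have
$$\alpha(z)\ge\alpha(Y_kz')>\alpha(Y_{k'}z').$$
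Let $\xi=\sm{A\\C}\in\cX_{k'}$ with $A\in\fJ^1$. Then $Y_{k'}C\in J$, and $e-\xi C^{-1}z'=(z-AC^{-1}z',0)$. So $\xi$ meets $e$ at $v'$, and $f'(\xi)=0$.

Now $(\phi,f')=\int_{L_k}(x,f'(\xi_a))\,da$. If the integrand is non-zero at $a$, there is $g\in\bJ$ with $\xi_ag\in\cX_{k'}$ and $f'(\xi_ag)\ne0$. By the preceding paragraph $g\in\fJ\smallsetminus\fJ^1$. Hence $g\in J$ and $a\in Y_{k'}^{-1}\fJ$. Since $S\cap Y_{k'}^{-1}\fJ\subseteq L_k$, formula (\ref{Tvalue}) gives
$$(\phi,f')=d_{k'}^{-n/2}\Big(\Lambda^\sharp(Y_{k'})x,\ T_{k'}f'\big(\sm{0\\Y_{k'}^{-1}}\big)\Big).$$
But $T_{k'}f'$ is a multiple of $f'$, and $f'$ vanishes on this frame. This contradiction proves the claim.
\end{proof}

\section{The tamely ramified case}

In this section $\tau$ is strongly ramified and $E/F$ is tame, while $p$ remains arbitrary. We number the cosets $\bJ_k^\sharp$ as in Proposition \ref{strongprop}, and prove parts (ii) and (iii) of Theorem \ref{main2}.

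\subsection{Choosing representatives}

By \cite{Howe,BH05}, we have $\varphi=\Ind_{E/F}\chi$ for an admissible pair $(E/F,\chi)$ with $\chi|_{U_E^1}=\theta|_{U_E^1}$. The pair is determined by $\varphi$ up to a unique isomorphism, and $(H^1,\theta)$ is determined by the subfield $E\subset\tilde A$ and by $\chi|_{U_E^1}$. So the conjugate-self-duality of $\varphi$ gives an involution $y\mapsto\bar y$ of $E$ that extends the conjugation of $F$ and inverts $\chi$. Let $\Eo$ be its fixed field. Induction preserves parity, so $\chi$ is trivial on $\Eo^\times$.

Identify $F^n$ with $E$. Let $Y_E^{-1}$ be the Gram matrix of $\tr_{E/F}(\bar z_1z_2)$, and put $y^\dagger=Y_Ey^*Y_E^{-1}$. The automorphism $g\mapsto(g^\dagger)^{-1}$ preserves $E^\times$ and $\chi$, hence $\theta$. As $\cV$ is the $\theta$-isotypic subspace of $\tau$, we get $Y_E\in S\cap\bJ^\sharp$. In particular $E/\Eo$ is ramified, and $Y_E\in\bJ_k^\sharp$ for an odd $k$.

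\begin{lem}
We have $\fJ^1=\fH^1$, so $\Lambda$ is a character.
\end{lem}

\begin{proof}
It suffices to show that the jumps in Howe's construction are odd. Each jump is the largest $r\geq1$ such that $\chi$ is non-trivial on $U_E^r\cap\ker N_{E/E'}$, where $E'$ is a field in the tower attached to $\chi$. The tower is stable under the involution.

Let $r$ be even and $y\in U_E^r\cap\ker N_{E/E'}$. Write $y=y_1y_2$, with $y_1\in\Eo^\times$ and $y_2\in U_E^{r+1}$. Then $N_{E/E'}(y_1)\in U_E^{r+1}\cap E'\cap\Eo$, and by tameness this is the norm of an element of $U_E^{r+1}\cap\Eo$. So we can arrange that $y_1$ and $y_2$ both have norm $1$. Since $\chi(y)=\chi(y_2)$, the integer $r$ is not a jump.
\end{proof}

Let $\Gamma$ be the finite group of elements of order prime to $p$ in $E^\times/F^\times$. It acts on $\tilde A$ by conjugation, with fixed algebra $E$. Averaging over $\Gamma$ gives a projection $\mathrm{pr}:\tilde A\to E$ that commutes with $\dagger$.

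\begin{lem}\label{traces}
Let $\mathfrak M=\varpi^i(\fJ^1)^j$ with $j\ge1$, and let $a=a^\dagger\in\mathfrak M$. Then $a+y+y^\dagger=\mathrm{pr}(a)$ for some $y\in\mathfrak M$.
\end{lem}

\begin{proof}
The lattice $\mathfrak M$ is stable under $\Gamma$ and $\dagger$, so we may assume that $\mathrm{pr}(a)=0$. If $p$ is odd, take $y=-a/2$. If $p=2$, then $\Gamma$ has odd order, and the involution acts trivially on it because $E/\Eo$ is wild. Write $\Gamma=\{1\}\sqcup\Gamma_+\sqcup\Gamma_+^{-1}$, and take $y=\sum_{\gamma\in\Gamma_+}\gamma a\gamma^{-1}$. Then $a+y+y^\dagger=\#\Gamma\cdot\mathrm{pr}(a)=0$.
\end{proof}

\subsection{Computation of $\rho_k$}

\begin{lem}\label{trivial}
\begin{enumerate}[(i)]
\item The character $\Lambda$ is trivial on $\Eo^\times$, and $\Lambda^\sharp(gY_E)=\Lambda(g)$ for $g\in\bJ$.
\item If $a\in\varpi^i\fJ^1$ and $b\in\varpi^{-i}\fJ^1$ are fixed by $\dagger$, then $\Lambda(1+ba)=1$.
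\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{sharp}) we have $\Lambda(g^\dagger)=\Lambda(g)^{-1}$.

(i) Let $z\in\Eo^\times$ and $a=a^\dagger\in z(\fJ^1)^j$. Take $y$ as in Lemma \ref{traces} and $g=1+yz^{-1}$. Then $g(z+a)g^\dagger\equiv z+\mathrm{pr}(a)$ modulo $z(\fJ^1)^{j+1}$. Iterating, and using that $\Lambda$ is trivial on $U^1_{\Eo}$, we get $\Lambda(z+a)=\Lambda(z)$. Hence $c_1$ is a positive multiple of
$$\Lambda^\sharp(Y_E)\sum_{z\in\boldsymbol\mu_E}\Lambda(z).$$
As $c_1>0$, the character $\Lambda$ is trivial on $\boldsymbol\mu_E$, and $\Lambda^\sharp(Y_E)=1$. Finally $\Lambda$ is trivial on the uniformizer $\varpi\bar\varpi$ of $\Eo$.

(ii) Applying the character $\lambda_P$ to (\ref{LU}) and conjugating by a power of $\varpi$, we get $\Lambda(1+by)=\Lambda(1+yb)$ for $y\in\varpi^i\fJ^1$. So $\Lambda(1+by)\Lambda(1+by^\dagger)=1$. Hence $\Lambda(1+ba)$ does not change when $a$ is replaced by $y\circ a\circ y^\dagger$, with $\circ$ as in Lemma \ref{vanishing}.

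If $y\in\varpi^i(\fJ^1)^j$, then $y\circ a\circ y^\dagger\equiv a+y+y^\dagger$ modulo $\varpi^i(\fJ^1)^{j+1}$. Applying Lemma \ref{traces} repeatedly to $a-\mathrm{pr}(a)$, we may assume that $a\in\Eo$. Exchanging the roles of $a$ and $b$, we may also assume that $b\in\Eo$. Now (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(ii)]
Let $k$ be even. Since $S\cap\bJ_k^\sharp$ is empty, we have $S\cap\fJ Y_k\subseteq\fJ^1Y_k$ and $S\cap Y_k^{-1}\fJ=L_k$. By the proof of Proposition \ref{strongprop}, every $\sm{A&B\\C&D}\in\cK_k$ is of one of the forms
$$\bar u(a)\,i_M(A)\,u(b)\quad(A\in J),\qquad \bar u(a)\,w_B\,\bar u(a')\quad(B\in\bJ_k^\sharp),$$
with all factors in $\cK_k$. The elements of the first form make up a subgroup of index $2$. By Lemma \ref{trivial}(ii), the elements $u(b)$ fix $\phi=\phi_{k,x}$, so this subgroup acts on $\phi$ by $\Lambda(A)$. Thus $\dim\cE_k=2$, and $\rho_k$ is a character.

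The eigenvalues of $T_k$ are opposite, so $\rho_k$ is spanned by $f=\phi+cT_k\phi$ for some $c>0$. For $B\in\bJ_k^\sharp$, formula (\ref{Tvalue}) shows that $(w_Bf)(\xi_0)=f\big(\sm{0\\B^{-1}}\big)$ is a positive multiple of $\Lambda^\sharp(B)f(\xi_0)$. Both $\rho_k(w_B)$ and $\Lambda^\sharp(B)$ have absolute value $1$, so they are equal.

Now change coordinates by $(z,z')\mapsto(z,Y_Ez')$. Then $W=E^2$, with the form $\tr_{E/F}(\bar z_1z_2'-\bar z_1'z_2)$. If $\zeta$ has odd valuation, then $\zeta Y_E\in\bJ_k^\sharp$ for an even $k$. By Lemma \ref{trivial}(i), the pair $(\cK_k,\rho_k)$ becomes the pair $(\cK,\rho)$ of the theorem.
\end{proof}

\subsection{Minimal strata}

\begin{proof}[Proof of Theorem \ref{main2}(iii)]
By minimality, $\fJ=\mathfrak o_E+\varpi^r\fA$ for some $r\geq 1$, and $\Lambda(1+y)=\psi_F(\tr\beta y)$ for $y\in\varpi^r\fA$. This additive character is trivial on $\varpi^{2r}\fA$ and on $\mathfrak p_E^r\cap\Eo$. The annihilator of $\Eo$ in $E$ consists of the skew elements. So, after changing $\beta$ by an element of the annihilator of $\mathfrak p_E^r$, we have $\bar\beta=-\beta$. Since $E/F$ is tame, this changes neither the character nor the field $F[\beta]$.

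The conjugate of $f_\beta'(\beta)$ is $(-1)^{n-1}f_\beta'(\beta)$, so a suitable $\zeta$ exists in $\Eo^\times\varpi$. Put $\delta_0=(\bar\zeta-\zeta)f_\beta'(\beta)$ and $e_i=\beta^{i-1}e$. Then $\bar\delta_0=(-1)^n\delta_0$, and
$$\langle e_i,e_j\rangle=(-1)^{i-1}\delta_0\tr_{E/F}\big(\beta^{i+j-2}/f_\beta'(\beta)\big).$$
By Euler's formula this is $0$ for $i+j\le n$ and $\pm\delta_0$ for $i+j=n+1$. Hence $e_1,\dots,e_{\ell+1}$ is a descent datum. Proposition \ref{strongprop} gives $\rho^e=\rho$ at the vertex of $\cK$.

It remains to prove that $\lambda_v\ne0$ at this vertex. For this it suffices that $\rho=\psi_N$ on $N_0\cap\cK$. That is clear for odd $n$. For even $n$, the representation of $N$ compactly induced from the character $\rho\psi_N$ of $(N\cap\cK)N_0$ is then a multiple of $\nu$, by the Stone--von Neumann theorem, so $\nu$ contains $\rho|_{N\cap\cK}$.

Let $h=1+y\in N_0\cap\cK$, and put $\fA_W=\sm{\fA&\zeta\fA\\ \zeta^{-1}\fA&\fA}$. By the definition of $N_0$, the rank of $y$ is at most $\ell+\ell'-1<n$. So none of the four blocks of $y$ is invertible. Every element of $\fJ$ outside $\varpi^r\fA$ is invertible in $\tilde A$, and therefore $y\in\varpi^r\fA_W$.

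Write $\dagger$ also for the adjoint on $W$. The order $\fA_W$ corresponds to a point in an apartment of $G_W$. By the Iwasawa decomposition, its lattice chain is split by a Witt basis adapted to $X_1\subset\dots\subset X_\ell$. The projection $\mathbf q$ onto the first half of this basis lies in $\fA_W$, preserves every $X_i$ and $X_i^\perp$ with $i\le\ell$, and satisfies $\mathbf q+\mathbf q^\dagger=1$. Put
$$Z=y+y\mathbf qy^\dagger .$$
From $y+y^\dagger+yy^\dagger=0$ we get $Z^\dagger=-Z$. Moreover $Z\equiv y\bmod\varpi^{2r}\fA_W$, and since $y^\dagger=h^{-1}-1$ we have
$$Ze_1=0,\qquad Ze_{i+1}\equiv h_ie_i\bmod X_{i-1}\quad(i\le\ell),\qquad ZX_\ell^\perp\subseteq X_{\ell'-1}.$$
Let $\mathbf p$ be the first projection of $E^2$. It commutes with $\beta$, and $\mathbf p+\mathbf p^\dagger=1$. Hence
$$\rho(h)=\psi_F\big(\tr(\beta\mathbf pZ)\big)=\psi\big(\tr(\beta\mathbf pZ)+\tr(Z\mathbf p^\dagger\beta)\big)=\psi\big(\tr(Z\beta)\big).$$

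The operator $\beta Z$ preserves $X_{\ell'}$ and has trace $\sum_{i<\ell'}h_i$ there. So its adjoint $Z\beta$ preserves $X_{\ell'}^\perp$ and has trace $\sum_{i<\ell'}\bar h_i$ on $W/X_{\ell'}^\perp$. Also $Z\beta X_{\ell'}^\perp\subseteq ZX_{\ell'-1}^\perp\subseteq X_\ell$, and the trace of $Z\beta$ on $X_\ell$ is $\sum_{i\le\ell}h_i$. Adding these, we obtain $\rho(h)=\psi_N(h)$.
\end{proof}

\begin{rmk}\label{compare}
Keep these assumptions and let $n$ be odd. Then $G$ is identified with the unitary group of $(Ee)^\perp=E(\bar\zeta,1)$, acting trivially on $Ee$, and $\nu$ is trivial on it. For $y=y_0+y_1\zeta\in E^\times$, with $y_0,y_1\in\Eo$, the element $y/\bar y$ of $G$ has matrix
$$\bar y^{-1}\begin{bmatrix}y_0&y_1\zeta\bar\zeta\\-y_1&y_0+y_1(\zeta+\bar\zeta)\end{bmatrix}.$$
This lies in $\cK$, because $y_0$ and $y_1\zeta$ have valuations of different parities. By Lemma \ref{trivial}(i), we get $\lambda_v(y/\bar y)=\Lambda(\bar y)^{-1}=\Lambda(y)$.

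If $p$ is odd, we can take $\zeta$ skew. Then $g\in G\cap H^1$ has upper left block $A=(1+g)/2$, whose adjoint is $g^{-1}A$. Hence
$$\lambda_v(g)^2=\theta(g)\quad\text{for }g\in G\cap H^1,\qquad\lambda_v(-1)=\Lambda(\zeta).$$
These are relations of the form found in \cite{BT}. For $p=2$, the character $\rho$ takes the place of the square root of $\theta$.
\end{rmk}

\end{document}
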